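\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\hh}{\mathbb H}
\newcommand{\Nov}[2]{\widehat{\zz #1}_{#2}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\lf}{\operatorname{left}}
\newcommand{\rg}{\operatorname{right}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\qt}{\hfill$\triangle$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On the undecidability of virtual fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

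\begin{abstract}
Let $M$ be a closed manifold. It is said to fiber virtually if some finite
covering of $M$ fibers over the circle. By Agol's theorem every closed
hyperbolic 3-manifold has this property. For special groups, the analogous
property with coefficients in a field is detected by $L^2$-Betti numbers.

We prove that in higher dimensions there is no effective criterion for
virtual fibering, even when the fundamental group is fixed and is one of
Agol's groups. Every closed hyperbolic 3-manifold has a finite covering $B$
such that, for each $n\geq 6$, no algorithm decides whether a closed smooth
$n$-manifold with fundamental group $\pi_1(B)$ fibers virtually. The least
degree of a fibered covering has no computable bound. We prove also that, for
each $m\geq 2$, no algorithm decides whether the fundamental group of a
compact special cube complex virtually maps onto $\zz$ with kernel of type
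$\FP_m$.

The algebraic part of the proof constructs elements of a group ring which are
invertible over the Novikov completion only in prescribed cones, and which
remain subject to this restriction in all subgroups of finite index. The
geometric part realizes these elements as boundary operators. An appendix
supplies the fact about periodic tilings that we use.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A fibration of a closed manifold over the circle is a circle-valued Morse
function without critical points. Its cohomology class therefore has zero
Novikov homology \cite{Nov}, also in the non-commutative version of
J.-Cl.~Sikorav \cite{Sik}. In dimensions $\geq 6$ the converse holds, up to a
condition on the fundamental group and a Whitehead torsion. This is
F.~T.~Farrell's theorem \cite{Far}, in the form given to it in \cite{Lat},
\cite{Paj96}, \cite{Ran}. Vanishing of the Novikov homology is a property of
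open cones of classes. A.~Pajitnov \cite{Paj} showed that the Novikov complex
itself is defined over a ring attached to a cone.

Since the work of W.~Thurston, attention has moved to the \emph{virtual}
problem: does some finite covering fiber? I.~Agol proved that this is always
so for closed hyperbolic 3-manifolds \cite{Ag08}, \cite{Ag13}. Their
fundamental groups are virtually special in the sense of \cite{HW}, hence
virtually RFRS (residually finite rationally solvable), and the RFRS property
produces new fibered cones in finite coverings. D.~Kielak \cite{Kie} extended
the mechanism to all RFRS groups: an infinite finitely generated one virtually
maps onto $\zz$ with finitely generated kernel if and only if its first
$L^2$-Betti number vanishes. S.~Fisher \cite{Fis} obtained the corresponding
criterion for kernels of type $\FP_m$ over a field, and all fields are treated
at once in \cite{FIK}.

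These results led to the search for a criterion for actual fibering in high
dimensions; see the survey \cite{Ksur}. Besides the usual $L^2$-Betti numbers
one has to use their analogues in positive characteristic \cite{AOS},
\cite{LMZ}. J.~G.~Chen \cite{Chen} proved that all of them vanish for
odd-dimensional hyperbolic manifolds with virtually RFRS group. On the other
hand, an example of Peng, described in \cite[Remark 1.4]{Chen}, shows that
their vanishing is not sufficient for general aspherical manifolds with RFRS
group. This leaves open what the right criterion is.

If the fundamental group is allowed to be complicated, there can be none. For
a homology $n$-sphere $\Sigma$ with $n\geq6$, the manifold
$(S^1\times S^{n-1})\,\#\,\Sigma$ fibers virtually if and only if
$\pi_1(\Sigma)$ is trivial, and this is undecidable. The undecidability of the
Bieri--Neumann--Strebel invariant \cite{CDKV} and of virtual specialness
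\cite{BW} likewise concerns groups which are not known in advance to be well
behaved. Such arguments say nothing about manifolds with a fixed special
fundamental group.

\subsection{Overview of the paper}

We show that the problem is undecidable for the very groups to which Agol's
theorem applies. Let $B$ be a suitable finite covering of any closed
hyperbolic 3-manifold, and let $n\geq 6$. To each two-counter machine we
associate a closed $n$-manifold with fundamental group $\pi_1(B)$ which
\emph{fibers virtually if and only if the machine halts}
(Theorem~\ref{t:main}). It is the boundary of a regular neighbourhood of a
complex $B\vee S^2\cup e^3$, and all its $L^2$-Betti numbers vanish, over every
field. Theorem~\ref{t:groups} is the counterpart for aspherical complexes. It
shows that for $m\geq2$ the Kielak--Fisher criterion has no effective
replacement over $\zz$, even for fundamental groups of compact special cube
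complexes.

The underlying obstruction is classical: the Alexander polynomial of a fibered
class is monic. The difficulty is to control it in all finite coverings at
once, where new classes and new leading coefficients keep appearing. Our tool
is the element
$$
(1+u_1)(1+u_2)\cdots(1+u_r)+2
$$
of the group ring of a free group. In Section~\ref{s:gates} we prove that, in
every subgroup of finite index, its invertibility over the Novikov ring forbids
the character to be negative on all the $u_i$. Reduction modulo 2 identifies
the leading monomial of the relevant determinant, and the coefficient of this
monomial is a power of 3 which counts the violations. Products of such
elements impose arbitrary local rules on the signs of a character. In
Section~\ref{s:tilings} we use them to encode periodic tilings.

The theorems are stated in Section~\ref{s:statement} and proved in
Sections~\ref{s:proof} and \ref{s:groups}. The Appendix reduces the halting
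problem to the tiling problem that we use.

Our closed manifolds are not aspherical, and our aspherical complexes are not
manifolds. The method does not settle the case of closed aspherical manifolds,
nor the conjecture of \cite{Ksur} that odd-dimensional hyperbolic manifolds
fiber virtually.

\subsection{Remarks on terminology}

Manifolds and coverings are connected. Groups act on coverings from the left,
so that homology is taken with coefficients in right modules. The properties
$\FP_m$ and $\FP$ are understood over $\zz$. A compact cube complex is called
special if it admits a local isometry to the Salvetti complex of a right-angled
Artin group. A manifold is presented to an algorithm by a triangulation.
Definitions and remarks close with the sign $\triangle$.

\section{Novikov completions for virtual characters}\label{s:completions}

\subsection{Completions of group rings}

Let $\xi:H\to\rr$ be a group homomorphism. The Novikov ring $\Nov{H}{\xi}$
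consists of the formal sums $\sum n_hh$, $n_h\in\zz$, which for each $C\in\rr$
have only finitely many non-zero terms with $\xi(h)\geq C$. The \emph{leading
part} of a non-zero element is the sum of its terms on which $\xi$ is maximal.

\begin{defi}
A \emph{virtual character} of a group $G$ is a homomorphism $\xi:H\to\rr$
defined on a subgroup $H$ of finite index. For $g\in G$ put
$\xi^\sharp(g)=\xi(g^\ell)/\ell$, where $\ell>0$ is any integer with
$g^\ell\in H$. Put
$$
V_\xi=\Nov{H}{\xi}\otimes_{\zz H}\zz G .
$$
An element $f\in\zz G$ is \emph{$\xi$-surjective}, respectively
\emph{$\xi$-invertible}, if right multiplication by $f$ is a surjection,
respectively a bijection, of $V_\xi$. \qt
\end{defi}

The function $\xi^\sharp$ is invariant under conjugation by $H$. The module
$V_\xi$ is free over $\Nov{H}{\xi}$, with a basis given by representatives of
the cosets $Hx$. In this basis $f$ acts by a square matrix over $\zz H$.

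Equivalently, $V_\xi$ consists of the formal sums $\sum_{g\in G}n_gg$ such that
$\sum_{h\in H}n_{hx}h\in\Nov{H}{\xi}$ for each $x\in G$. Hence it does not
change when $\xi$ is restricted to a smaller subgroup of finite index. If
$G=\pi_1(X)$, then $H_*(X;V_\xi)$ is the Novikov homology of the finite covering
of $X$ corresponding to $H$.

\begin{lemm}\label{l:open}
Let $H$ be finitely generated. If $f$ is $\xi$-invertible, then it is
$\eta$-invertible for all $\eta:H\to\rr$ sufficiently close to $\xi$.
\end{lemm}
\begin{proof}
Let $P$ be the matrix of $f$. Truncating $P^{-1}$ we get a matrix $P'$ over
$\zz H$ such that $\xi$ is negative on all the group elements occurring in
$1-PP'$ and $1-P'P$. These are finitely many, so $\eta$ is negative on them too.
The geometric series then inverts $PP'$ and $P'P$ over $\Nov{H}{\eta}$.
\end{proof}

\begin{lemm}\label{l:restr}
Let $F$ be a subgroup of $G$, and let $f\in\zz F$ be $\xi$-surjective. For
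$x\in G$ define a virtual character $\eta$ of $F$ by $\eta(y)=\xi(xyx^{-1})$,
$y\in F\cap x^{-1}Hx$. Then $f$ is $\eta$-surjective.
\end{lemm}
\begin{proof}
The map $\sum_{g\in G} n_gg\mapsto\sum_{y\in F}n_{xy}y$ is a homomorphism of
right $\zz F$-modules $V_\xi\to V_\eta$. Extension by zero shows that it is
surjective.
\end{proof}

\subsection{Novikov homology versus fibrations}

We shall use three known theorems.

\begin{theo}[\cite{Far}, \cite{Sie}, \cite{Ran}; see also \cite{Lat},
\cite{Paj96}]\label{t:farrell}
Let $M$ be a closed smooth manifold and $\xi:\pi_1(M)\to\zz$ an epimorphism.
If $\xi$ is induced by a topological fibration over $S^1$, then
$H_*(M;V_{\xi})=H_*(M;V_{-\xi})=0$. Conversely, assume that these groups vanish,
that $\dim M\geq6$, that $\Ker\xi$ is finitely presented, and that
$\operatorname{Wh}(\pi_1(M))=0$. Then $\xi$ is induced by a smooth fibration.
\end{theo}

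\begin{theo}[{\cite[Theorem 5.1]{Ag08}, \cite{Ag13}}]\label{t:agol}
Let $\xi$ be a non-zero class in the first integral cohomology of a closed
hyperbolic 3-manifold. In some finite covering the pull-back of $\xi$ is a limit
of rational classes which are positive multiples of classes of fibrations.
\end{theo}

\begin{theo}[{\cite{BR}, \cite{Sik}; see \cite[Theorem 5.3]{Fis}}]\label{t:BR}
Let $H$ be a group with a finite classifying space. The non-zero homomorphisms
$\xi:H\to\rr$ with $H_j(H;\Nov{H}{\xi})=0$ for all $j\leq m$ form an open set.
The kernel of an epimorphism $\xi:H\to\zz$ is of type $\FP_m$ if and only if both
$\xi$ and $-\xi$ belong to this set.
\end{theo}

\section{Elements invertible in prescribed cones}\label{s:gates}

\subsection{Forbidding one orthant}

Let $F$ be a free group with basis $u_1,\dots,u_r$. Put
$$
g(u_1,\dots,u_r)=(1+u_1)\cdots(1+u_r)+2\in\zz F .
$$
For a homomorphism $F\to\rr$ lying in an open coordinate orthant, the leading
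coefficient of this element is $1$, except in the negative orthant, where it is
$3$. The next lemma says that the exceptional orthant cannot be recovered in a
subgroup of finite index.

Let $\eta:F'\to\rr$ be a virtual character of $F$, and let $A=F'/[F',F']$; this
is a free abelian group. Take the matrix of $g(u_1,\dots,u_r)$ over $\zz F'$, map
it to $\zz A$, and denote its determinant by $\Delta\in\zz A$.

\begin{lemm}\label{l:key}
Assume that $\Delta$ is a unit of $\Nov{A}{\eta}$. Then all the numbers
$\eta^\sharp(u_i)$ are non-zero, and at least one of them is positive.
\end{lemm}
\begin{proof}
\emph{The determinant.} Let $\Theta$ be the graph with vertex set
$\Omega=F'\backslash F$ and with an edge $(\omega,i)$ from $\omega$ to
$\omega u_i$ for each $\omega$ and $i$. Then $A=H_1(\Theta)\subset C_1(\Theta)$.
For a chain $\gamma\in C_1(\Theta)$ write $y^\gamma$ for the corresponding
monomial in the group ring of $C_1(\Theta)$. Let $U_i$ be the
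$\Omega\times\Omega$ matrix with entry $y^{(\omega,i)}$ in position
$(\omega,\omega u_i)$ and zeros elsewhere.

Choose coset representatives $t_\omega$, and let $p_\omega$ be the chain traced
by $t_\omega$ from the base vertex $F'$. The class of
$t_\omega u_it_{\omega u_i}^{-1}$ in $A$ is $p_\omega+(\omega,i)-p_{\omega u_i}$.
So the abelianized matrix of $u_i$ is the conjugate of $U_i$ by the diagonal
matrix $(y^{p_\omega})$, and
$$
\Delta=\det\big((1+U_1)\cdots(1+U_r)+2\big).
$$

\emph{The leading monomial.} The ring $\zz A$ is a domain, so leading parts
multiply. The leading part of the unit $\Delta$ is therefore a unit of $\zz A$,
that is, a monomial with coefficient $\pm1$. Its reduction modulo 2 is thus the
leading part of the reduction of $\Delta$.

For each $i$ the edges $(\omega,i)$ form disjoint oriented cycles. Letting
$\gamma$ range over these cycles, for all $i$, we have
$$
\Delta\equiv\prod_i\det(1+U_i)\equiv\prod_\gamma(1+y^\gamma)\pmod 2 .
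$$
If $\eta(\gamma)=0$ for some $\gamma$, then $1+y^\gamma$ divides a monomial in the
domain $\ff_2A$, which is impossible. So $\eta(\gamma)\neq0$ for every $\gamma$.
Call an edge \emph{positive} or \emph{negative} according to the sign of $\eta$ on
its cycle. The leading part of $\Delta$ is then $\pm y^+$, where $y^+$ is the
monomial containing each positive edge once and no negative edge.

\emph{The coefficient of $y^+$.} We have
$g(u_1,\dots,u_r)=\sum_I c_Iu_I$, where $I\subset\{1,\dots,r\}$, the element $u_I$
is the product of the $u_i$, $i\in I$, in increasing order, $c_\emptyset=3$, and
$c_I=1$ for $I\neq\emptyset$. Expand $\Delta$ by rows. Its terms correspond to the
families $(I_\omega)_{\omega\in\Omega}$ for which
$\omega\mapsto\omega u_{I_\omega}$ is a bijection.

Such a family describes a motion of tokens. Initially there is one token on
each vertex. At step $i=1,\dots,r$ the token which started at $\omega$ moves along
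the $i$-th edge issuing from its current position if $i\in I_\omega$, and stays
in place otherwise. The corresponding term of $\Delta$ is
$\pm\prod_\omega c_{I_\omega}$ times the monomial of all the edges traversed,
counted with multiplicity.

Exactly one motion gives the monomial $y^+$. Indeed, suppose that before step
$i$ each vertex carries one token. The edges $(\omega,i)$ can be traversed at this
step only. So the token on a vertex must move if the $i$-th edge issuing from
that vertex is positive, and must stay otherwise. The positive edges form whole
cycles, so after the step each vertex again carries one token. The assertion
follows by induction.

In this motion the token which started at $\omega$ never moves if and only if all
the edges $(\omega,1),\dots,(\omega,r)$ are negative. If $\nu$ is the number of
such vertices, the coefficient of $y^+$ in $\Delta$ is $\pm3^\nu$. Hence $\nu=0$.
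It remains to note that the sign of the $i$-th edge issuing from the base vertex
is the sign of $\eta^\sharp(u_i)$.
\end{proof}

\subsection{Forbidding a family of orthants}

Let $z_1,\dots,z_r$ be a basis of a free subgroup $F$ of a group $G$. Let
$\mathcal T\subset\{1,-1\}^r$ be a non-empty set. Put
\begin{equation}\label{f:f}
f=\prod_{s\in\mathcal T}g_s,\qquad g_s=g(z_1^{-s_1},\dots,z_r^{-s_r}),
\end{equation}
the factors being taken in any order.

\begin{defi}
A virtual character $\xi$ of $G$ \emph{avoids} $\mathcal T$ if for every $x\in G$
the numbers $\xi^\sharp(xz_ix^{-1})$, $1\leq i\leq r$, are non-zero and the vector
of their signs does not belong to $\mathcal T$. \qt
\end{defi}

\begin{prop}\label{p:gate}
Let $\xi:H\to\rr$ be a virtual character of $G$.
\begin{enumerate}
\item If $f$ is $\xi$-surjective, then $\xi$ avoids $\mathcal T$.
\item If $\xi$ avoids $\mathcal T$ and $H$ contains all the conjugates of $F$,
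then $f$ is $\xi$-invertible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $x\in G$ and let $\eta:F'\to\rr$ be as in Lemma~\ref{l:restr}. By that
lemma the matrix of $f$ over $\Nov{F'}{\eta}$ defines a surjective endomorphism
of a free module, so it has a one-sided inverse. Abelianization extends to a
ring homomorphism $\Nov{F'}{\eta}\to\Nov{A}{\eta}$. Taking determinants over this
commutative ring, we see that the determinant of each factor $g_s$ is a unit.
Apply Lemma~\ref{l:key} to the basis $u_i=z_i^{-s_i}$. The numbers
$\eta^\sharp(z_i)=\xi^\sharp(xz_ix^{-1})$ are non-zero, and at least one of them has
sign $-s_i$. So the vector of their signs differs from $s$, for every
$s\in\mathcal T$.

(2) Since $xFx^{-1}\subset H$, the summand $\Nov{H}{\xi}\otimes x$ of $V_\xi$ is
preserved by $g_s$, which acts on it as right multiplication by $xg_sx^{-1}$. Put
$u_i=z_i^{-s_i}$ and $I=\{i\mid\xi(xu_ix^{-1})>0\}$. By hypothesis $I$ is
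non-empty, and $\xi(xu_ix^{-1})<0$ for $i\notin I$. So the leading part of
$xg_sx^{-1}$ is the single group element $xu_Ix^{-1}$, with coefficient 1. Hence
$xg_sx^{-1}$ is a unit of $\Nov{H}{\xi}$.
\end{proof}

\section{Virtual characters and periodic tilings}\label{s:tilings}

Let $S$ be the fundamental group of a closed orientable surface $\Sigma$ of genus
$\geq2$.

\begin{defi}
A \emph{tiling system} $\tau$ on $S$ consists of an alphabet $\{1,\dots,k\}$, a
finite set $E\subset S$ containing $1$, and a set
$\mathcal A\subset\{1,\dots,k\}^E$ of allowed patterns. A \emph{solution} is a map
$a:S\to\{1,\dots,k\}$ with $(a(xe))_{e\in E}\in\mathcal A$ for every $x\in S$. It is
\emph{periodic} if it is invariant under left multiplication by a subgroup of
finite index. \qt
\end{defi}

The next proposition is proved in the Appendix, where two-counter machines are
recalled.

\begin{prop}\label{p:machine}
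There are a constant $J$ and an algorithm, both depending only on $S$, which
associates to each two-counter machine $\mu$ a tiling system $\tau(\mu)$ with the
following properties.
\begin{enumerate}
\item If $\mu$ halts, then $\tau(\mu)$ has a periodic solution.
\item If $\tau(\mu)$ has a solution invariant under a subgroup of finite index
$N$, then $\mu$ halts after at most $\log_2(JN)$ steps.
\end{enumerate}
\end{prop}

Let $Q=S*\langle c,d\rangle$ be the free product of $S$ with a free group of rank
two. We are going to encode a tiling system $\tau=(k,E,\mathcal A)$ by one element
of $\zz Q$. Put
$$
w_j=c^jdc^j,\qquad z_{e,j}=ew_je^{-1}\qquad(0\leq j\leq k,\ e\in E).
$$
In a reduced word in the $w_j^{\pm1}$ no letter $d^{\pm1}$ cancels, so the $w_j$
are a basis of a free group. The kernel of $Q\to S$ is the free product of the
groups $s\langle c,d\rangle s^{-1}$, $s\in S$. Hence the $z_{e,j}$ are a basis of a
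free group as well.

Call a vector of signs $(s_{e,j})$ \emph{legal} if for each $e\in E$ there is
exactly one $j=j(e)\in\{1,\dots,k\}$ with $s_{e,j-1}\neq s_{e,j}$, and the pattern
$(j(e))_{e\in E}$ is allowed. Let $\mathcal T$ be the set of the vectors which are
not legal. It is non-empty, and $\mathcal T=-\mathcal T$. Let $f_\tau\in\zz Q$ be
the element \eqref{f:f} associated with the $z_{e,j}$ and $\mathcal T$.

\begin{prop}\label{p:encode}
Let $G$ be a group which contains $Q$ and admits a retraction $\rho:G\to Q$.
\begin{enumerate}
\item If $f_\tau$ is $\xi$-surjective for a virtual character $\xi:H\to\rr$ of $G$,
then $\tau$ has a solution invariant under $H\cap S$.
\item If $\tau$ has a periodic solution, then there are a normal subgroup
$H_0\subset Q$ of finite index containing $c$ and $d$, and a non-zero homomorphism
$\xi_0:H_0\to\zz$, such that both virtual characters $\pm\xi_0\circ\rho$ avoid
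$\mathcal T$. The element $f_\tau$ is invertible for both of them.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition~\ref{p:gate}, for each $x\in S$ the signs of the numbers
$$
\xi^\sharp(xz_{e,j}x^{-1})=\xi^\sharp\big((xe)w_j(xe)^{-1}\big)
$$
form a legal vector. Let $a(x)$ be the unique $j$ at which the sign of
$\xi^\sharp(xw_jx^{-1})$ changes. Then $a$ is a solution. It is invariant under
$H\cap S$ because $\xi^\sharp$ is invariant under conjugation by $H$.

(2) Let $a$ be a solution invariant under a subgroup $S'$ of finite index, which
we may assume normal. Let $H_0$ be the kernel of $Q\to S/S'$. It is the free
product of $S'$ and the groups $s\langle c,d\rangle s^{-1}$, where $s$ ranges over
coset representatives of $S'$. Define $\xi_0$ by
$$
\xi_0|S'=0,\qquad\xi_0(scs^{-1})=1,\qquad\xi_0(sds^{-1})=1-2a(s).
$$
By invariance of $a$ these formulas hold for all $s\in S$. For $x\in G$ write
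$\rho(x)=hs$ with $h\in H_0$ and $s\in S$. Then
$$
\xi_0\big(\rho(xz_{e,j}x^{-1})\big)=2j+1-2a(se).
$$
This number is negative for $j<a(se)$ and positive for $j\geq a(se)$. So the
vector of signs is legal, and so is its opposite. The last assertion follows
from Proposition~\ref{p:gate}(2), since $\rho^{-1}(H_0)$ is normal in $G$ and
contains all the $z_{e,j}$.
\end{proof}

\section{Undecidability of virtual fibering: the statement of the main theorem}
\label{s:statement}

\begin{theo}\label{t:main}
Every closed hyperbolic 3-manifold has a finite covering $B$ with the following
property. There is a constant $J$, and for each $n\geq6$ there is an algorithm
which associates to a two-counter machine $\mu$ a closed smooth $n$-manifold
$M_\mu$ with $\pi_1(M_\mu)\approx\pi_1(B)$, such that:
\begin{enumerate}
\item if $\mu$ halts, then some finite covering of $M_\mu$ fibers smoothly over
the circle;
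\item if a covering of $M_\mu$ of finite degree $N$ fibers over the circle, even
topologically, then $\mu$ halts after at most $\log_2(JN)$ steps.
\end{enumerate}
\end{theo}

The halting problem for two-counter machines is undecidable \cite{Min}. We
obtain at once:

\begin{coro}
For each $n\geq6$, no algorithm decides whether a closed smooth $n$-manifold with
fundamental group $\pi_1(B)$ fibers virtually. For those which do, the least degree
of a fibered covering is not bounded by any computable function of the number of
simplices of the manifold. \qed
\end{coro}

The second theorem concerns groups. We say that a group \emph{fibers virtually
with kernel of type} $\mathcal P$ if some subgroup of finite index has an
epimorphism onto $\zz$ whose kernel is of type $\mathcal P$.

\begin{theo}\label{t:groups}
Let $\mathcal P$ be one of the properties $\FP_m$ $(2\leq m\leq\infty)$, $\FP$, or
$\mathrm F_m$ $(3\leq m\leq\infty)$. No algorithm decides, given a compact special
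cube complex, whether its fundamental group fibers virtually with kernel of
type $\mathcal P$.
\end{theo}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Choice of the 3-manifold}

\begin{lemm}\label{l:B}
Every closed hyperbolic 3-manifold has a finite covering $B$ whose fundamental
group is special and retracts onto a subgroup $Q=S*\langle c,d\rangle$ as in
Section~\ref{s:tilings}.
\end{lemm}
\begin{proof}
By \cite{Ag13} we may assume that the manifold is orientable and that its group
is the fundamental group of a compact special cube complex. By \cite{KM12} this
group contains a quasi-convex closed orientable surface subgroup $S$. If $P$ is a
quasi-convex subgroup of infinite index in a non-elementary torsion-free
hyperbolic group, then there is an element $c\neq1$ such that $\langle P,c\rangle$
is quasi-convex and equals $P*\langle c\rangle$; see \cite{Arz}. Apply this to $S$,
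and then to $S*\langle c\rangle$, which has infinite index because it has
infinitely many ends. We get a quasi-convex subgroup $Q$. Finally, a quasi-convex
subgroup of a hyperbolic compact special group is a retract of a subgroup of
finite index \cite[\S\S6, 7]{HW}.
\end{proof}

We fix $B$ and put $\pi=\pi_1(B)$. The constant $J$ is that of
Proposition~\ref{p:machine}.

\subsection{Construction of the manifolds}

Given $\mu$, let $f=f_{\tau(\mu)}\in\zz Q\subset\zz\pi$. We realize $f$ in the
classical way. Since $B$ is aspherical, $\pi_2(B\vee S^2)=\zz\pi$. Let
$$
X=(B\vee S^2)\cup_fe^3 .
$$
The cellular chain complex of the universal covering of $X$ is the direct sum of
that of $B$ and the complex $\zz\pi\to\zz\pi$ given by $f$ in degrees $3$ and $2$.
For every right $\zz\pi$-module $V$ we have therefore
\begin{equation}\label{f:split}
H_*(X;V)=H_*(B;V)\oplus H_*\big(V\xrightarrow{\ \cdot f\ }V\big),
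\end{equation}
and the cokernel $V/Vf$ occurs in degree 2.

From $f$ one constructs explicitly a finite simplicial 3-complex homotopy
equivalent to $X$; we keep the name $X$ for it. Since $n+1\geq7$, it embeds
linearly in $\rr^{n+1}$, with rational vertices in general position. Let $W$ be a
regular neighbourhood of $X$, obtained as a second derived neighbourhood, and put
$M=M_\mu=\partial W$. All these steps are effective. The manifold $W$, being of
codimension zero in $\rr^{n+1}$, has a compatible smooth structure, and so has $M$.

The complement $W\setminus X$ deformation retracts onto $M$, and $X$ has
codimension $n-2\geq4$. By general position the inclusion $M\subset W\simeq X$ is
3-connected. Hence $\pi_1(M)=\pi$, and
\begin{equation}\label{f:H2}
H_2(M;V)\approx H_2(X;V)\quad\text{for every }V .
\end{equation}

\subsection{From a fibration to a tiling}

Assume that the covering of $M$ corresponding to a subgroup $H\subset\pi$ of index
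$N$ fibers over the circle. We may assume that the fiber is connected, so that the
fibration induces an epimorphism $\xi:H\to\zz$. Then $H_2(M;V_\xi)=0$ by
Theorem~\ref{t:farrell}. By \eqref{f:H2} and \eqref{f:split} the element $f$ is
$\xi$-surjective. By Proposition~\ref{p:encode}(1) the system $\tau(\mu)$ has a
solution invariant under $H\cap S$, whose index in $S$ is at most $N$.
Proposition~\ref{p:machine}(2) now gives part (2) of the theorem.

\subsection{From a tiling to a fibration: the end of the proof}

Assume that $\mu$ halts. Propositions~\ref{p:machine}(1) and \ref{p:encode}(2)
give a non-zero integral virtual character $\xi$ of $\pi$ such that $f$ is both
$\xi$-invertible and $(-\xi)$-invertible. By Theorem~\ref{t:agol} we can shrink the
domain $H$ of $\xi$ so that $\xi$ becomes a limit of rational fibered classes of the
corresponding covering $B_H$ of $B$. This does not change the modules $V_{\pm\xi}$.
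By Lemma~\ref{l:open}, after rescaling one of these classes, we get an epimorphism
$\eta:H\to\zz$, induced by a fibration of $B_H$, such that $f$ is both
$\eta$-invertible and $(-\eta)$-invertible.

Both summands of \eqref{f:split} vanish for $V=V_{\pm\eta}$. The two Novikov
complexes of the covering $W_H$ are thus acyclic. They are bounded and free, so
they are contractible, and their duals are acyclic. Poincar\'e--Lefschetz
duality, which exchanges $\eta$ and $-\eta$, gives $H_*(W,M;V_{\pm\eta})=0$. The exact
sequence of the pair then gives
$$
H_*(M;V_{\pm\eta})=0 .
$$
The kernel of $\eta$ is a surface group, hence finitely presented. Moreover
$\operatorname{Wh}(H)=0$ by \cite{Wal}, since $B_H$ is a Haken manifold. By
Theorem~\ref{t:farrell} the covering of $M$ corresponding to $H$ fibers smoothly
over the circle. Theorem~\ref{t:main} is proved. \qed

\begin{rema}
The $L^2$-Betti numbers do not distinguish the manifolds $M_\mu$. Let $\ff$ be a
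field. Since $\pi$ is RFRS, $\ff\pi$ embeds in its Hughes-free division ring
$\mathcal D$ \cite{JZ}, and the $L^2$-Betti numbers over $\ff$ are the dimensions of
the homology with coefficients in $\mathcal D$. They vanish for $B$, which fibers
virtually. Each factor of $f$ is non-zero in $\ff\pi$, so $f$ is invertible in
$\mathcal D$. By \eqref{f:split} and duality, all these numbers vanish for $M_\mu$,
whether or not $\mu$ halts. \qt
\end{rema}

\section{The case of special groups}\label{s:groups}

Here we prove Theorem~\ref{t:groups}. We use the principle of \cite{BB} and
\cite{MMV} that the Novikov homology of a right-angled Artin group reflects the
ordinary homology of its flag complex. We apply it to a graph-wreath product in
the sense of \cite{KrM}.

Fix an integer $m\geq2$ and a machine $\mu$, and let
$f=f_{\tau(\mu)}=\sum n_qq\in\zz Q$. Let $B_0=\Sigma\vee S^1\vee S^1$; it is a
classifying space for $Q$. Put
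$$
Y=(B_0\vee S^{m-1})\cup_fe^m .
$$
For $m=2$ this means that the cell is attached along the word
$\prod_q qy^{n_q}q^{-1}$, where $y$ is the new loop. In all cases $Y$ retracts onto
$B_0$, the sphere being collapsed, and this defines a covering of $Y$ with group $Q$.

Replace $Y$ by the barycentric subdivision of a homotopy equivalent finite
simplicial complex, and let $L$ be the covering just defined. It is a connected
flag complex with a free cocompact action of $Q$, and it is simply connected if
$m\geq3$. Its augmented chain complex is quasi-isomorphic over $\zz Q$ to the
complex $\zz Q\to\zz Q$ given by $f$ in degrees $m$ and $m-1$.

Let $A_L$ be the right-angled Artin group of $L$, and put
$$
G=A_L\rtimes Q .
$$
For a simplex $\sigma$ of $L$ let $A_\sigma$ be the free abelian subgroup generated
by its vertices, and put $A_\emptyset=1$.

\subsection{Construction of the cube complex}

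\begin{lemm}\label{l:special}
From $\mu$ one can construct effectively a compact special cube complex whose
fundamental group is a subgroup of finite index in $G$.
\end{lemm}
\begin{proof}
Let $R$ be a CAT(0) square complex on which $Q$ acts freely and cocompactly. As
$Q$ is hyperbolic, the quotient is virtually special and the stabilizers of
hyperplanes are separable \cite{Ag13}, \cite{HW}. For the vertices $v$ of $L$ choose,
$Q$-equivariantly, finite convex subcomplexes $R_v\subset R$ so large that
$R_v\cap R_w\neq\emptyset$ whenever $v$ and $w$ are adjacent. By the Helly property
the convex complexes $R_\sigma=\bigcap_{v\in\sigma}R_v$ are non-empty, hence
contractible. Put $R_\emptyset=R$.

The Salvetti complex $\Sal(L)$ is a union of tori $T_\sigma$. Let
$$
P=\bigcup_\sigma R_\sigma\times T_\sigma\ \subset\ R\times\Sal(L).
$$
Over each open cell of $\Sal(L)$ the fiber of $P$ is contractible, so this
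inclusion is a homotopy equivalence. Therefore the compact cube complex $P/Q$ is a
classifying space for $G$.

The link in $P$ of a vertex $x\in R$ has one vertex for each edge of $R$ at $x$, and
two vertices $v^\pm$ for each $v$ with $x\in R_v$. An edge of $R$ is joined to $v^\pm$
exactly when it lies in $R_v$. This link is flag, because $L$ and the links of $R$
are flag and the $R_v$ are convex.

Choose a normal subgroup $Q'\subset Q$ of finite index such that:
\begin{enumerate}
\item[(a)] $R/Q'$ is special;
\item[(b)] for each $v$, distinct hyperplanes dual to edges meeting $R_v$ lie in
distinct $Q'$-orbits;
\item[(c)] if $R_v\cap R_w\neq\emptyset$ and $1\neq q\in Q'$, then $qv$ is neither
equal nor adjacent to $w$.
\end{enumerate}
Up to the action of $Q$, conditions (b) and (c) involve finitely many pairs. So
they can be achieved by separability and residual finiteness, and $Q'$ can be found
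by search.

Form a graph whose vertices are the $Q'$-orbits of hyperplanes of $R$ and of
vertices of $L$. Join two orbits if they contain crossing hyperplanes, or adjacent
vertices, or a vertex $v$ and a hyperplane crossing $R_v$. Labelling the edges of
$P/Q'$ by these orbits gives a cubical map to the Salvetti complex of this graph.

We check that it embeds each link as a full subcomplex. For two edges of $R$ this
is (a), and for two vertices of $L$ it is (c). For the mixed case, let $e$ be an edge
at $x\in R_v$ such that a $Q'$-translate of its hyperplane crosses $R_v$. By (b) the
hyperplane of $e$ itself crosses $R_v$, so $e\subset R_v$ by convexity. The map is thus
a local isometry, and $P/Q'$ is special.
\end{proof}

\subsection{Computation of the Novikov homology}

Let $Z^+$ be the geometric realization of the poset of all the cosets $aA_\sigma$,
where $a\in A_L$ and $\sigma$ is a simplex or is empty. It is contractible \cite{CD},
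and $G$ acts on it. Let $Z\subset Z^+$ be the subcomplex spanned by the cosets with
$\sigma\neq\emptyset$. The action of $G$ on $Z$ is cocompact, and the stabilizers of its
simplices are conjugates of the groups $A_\sigma$, $\sigma\neq\emptyset$. The complex $Z^+$
is obtained from $Z$ by coning off copies of $L$, one for each $a\in A_L$. These cones
are permuted transitively by $G$, with stabilizer $Q$.

Call a virtual character $\xi$ of $G$ \emph{generic} if $\xi^\sharp(xvx^{-1})\neq0$ for
all $x\in G$ and all vertices $v$ of $L$.

\begin{lemm}\label{l:homG}
For a generic $\xi$ the homology $H_*(G;V_\xi)$ is that of the complex
$V_\xi\xrightarrow{\cdot f}V_\xi$, placed in degrees $m+1$ and $m$.
\end{lemm}
\begin{proof}
Let $H$ be the domain of $\xi$, let $v$ be a vertex, and let $\ell>0$ be such that all
the conjugates of $v^\ell$ lie in $H$. The element $1-v^\ell$ acts on
$\Nov{H}{\xi}\otimes x$ by the unit $1-xv^\ell x^{-1}$. So $1-v$ acts bijectively on
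$V_\xi$. If $v\in\sigma$, it also acts by zero on $H_*(A_\sigma;V_\xi)$, since $A_\sigma$ is
abelian. Hence $H_*(A_\sigma;V_\xi)=0$ for $\sigma\neq\emptyset$, and the equivariant
homology $H^G_*(Z;V_\xi)$ vanishes. Denoting the cone on $L$ by $CL$, we get
$$
H_*(G;V_\xi)=H^G_*(Z^+;V_\xi)=H^G_*(Z^+,Z;V_\xi)=H^Q_*(CL,L;V_\xi).
$$
The chain complex of $(CL,L)$ is the augmented chain complex of $L$, shifted up by
one degree. The lemma follows.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{t:groups}}

Let $\theta:G\to\zz$ be equal to $1$ on the vertices of $L$ and to $0$ on $Q$. Let
$\rho:G\to Q$ be the projection.

Assume that $H\subset G$ has finite index and that $\xi:H\to\zz$ is an epimorphism with
kernel of type $\FP_m$. The numbers $\xi^\sharp(xvx^{-1})$ take finitely many values, so
$\xi'=\xi+\epsilon\theta$ is generic for small $\epsilon>0$. By Theorem~\ref{t:BR} we have
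$H_m(G;V_{\xi'})=0$ for small $\epsilon$. By Lemma~\ref{l:homG} the element $f$ is
$\xi'$-surjective. Propositions~\ref{p:encode}(1) and \ref{p:machine}(2) imply that $\mu$
halts.

Conversely, assume that $\mu$ halts. Take $H_0$ and $\xi_0$ from
Proposition~\ref{p:encode}(2), and put
$$
H=\rho^{-1}(H_0),\qquad\xi=\xi_0\circ\rho+\theta,\qquad K=\Ker\xi .
$$
The character $\xi$ equals 1 on every conjugate of a vertex, so $\pm\xi$ are generic.
Since $\theta$ vanishes on the conjugates of $Q$, they avoid $\mathcal T$. By
Proposition~\ref{p:gate}(2) and Lemma~\ref{l:homG} we have $H_*(G;V_{\pm\xi})=0$. By
Theorem~\ref{t:BR} the group $K$ is of type $\FP_\infty$. It has finite cohomological
dimension, so it is of type $\FP$.

If $m\geq3$, then $L$ is simply connected, and by van Kampen's theorem so is $Z$. The
group $K$ acts on $Z$ with finitely generated abelian stabilizers. The action is
cocompact, because $\xi$ is non-zero on the stabilizer in $H$ of every simplex. By
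\cite{Bro} the group $K$ is finitely presented, hence of type $\mathrm F_\infty$.

Now let $\mathcal P$ be as in the theorem. Choose $m$ equal to the index of $\mathcal P$
if this index is finite, and $m=3$ otherwise. Then $G$ fibers virtually with kernel of
type $\mathcal P$ if and only if $\mu$ halts. This property is unchanged on passing to a
subgroup of finite index, so Lemma~\ref{l:special} completes the proof. \qed

\section{Appendix. Periodic tilings of surface groups}

We prove here Proposition~\ref{p:machine}. The periodic tiling problem in $\zz^2$ is
undecidable by \cite{GK}. For the hyperbolic plane and for surface groups, see
\cite{Rob}, \cite{Mar}, \cite{ABM}; these papers concern arbitrary tilings or tilings
with a single period, whereas we need invariance under a subgroup of finite index.
The idea of running a computation on exponentially growing rows goes back to
\cite{Rob}. To make such computations cover a closed surface we use the solution of
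the Ehrenpreis conjecture \cite{KM15}.

\subsection{Machines and diagrams}

A \emph{two-counter machine} has a finite set of states, including an initial and a
halting one, and two counters with values in $\{0,1,2,\dots\}$. Its rule reads the state
and which of the counters are non-zero. It then prescribes the next state, and for each
counter an increment $-1$, $0$ or $1$; the increment $-1$ is allowed only for a non-zero
counter. In the halting state nothing changes. The machine \emph{halts} if it reaches
this state from the initial state with both counters zero.

A \emph{diagram} for a machine $\mu$ is a set of \emph{cells} with labels and pointers.
Each cell has a next and a previous cell. Unless it is labelled as a \emph{root}, it has
a parent and a side (left or right). Unless it is labelled as \emph{final}, it has two
children $\lf(x)$ and $\rg(x)$. We require:
\begin{enumerate}
\item[(D1)] The maps ``next'' and ``previous'' are mutually inverse. A cell $x$ is final
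if and only if $\nx(x)$ is final.
\item[(D2)] If $x$ is not final, its children have parent $x$ and the corresponding
sides. Moreover $\nx(\lf x)=\rg x$ and $\nx(\rg x)=\lf(\nx x)$.
\item[(D3)] A root $x$ satisfies $\nx(x)=x$. Any other cell is a child of its parent.
\end{enumerate}
The orbits of ``next'' are called \emph{rows}.

The label of a cell contains also a state of $\mu$, a bit saying whether the cell is
\emph{first}, and bits $m_i,b_i,n_i$ for $i=1,2$. We require:
\begin{enumerate}
\item[(D4)] The state and the bits $n_i$ agree at $x$ and $\nx(x)$. If $\nx(x)$ is not
first, then $b_i(\nx x)=b_i(x)\vee m_i(x)$. If it is first, then $b_i(\nx x)=0$ and
$n_i(x)=b_i(x)\vee m_i(x)$.
\item[(D5)] A root is first, carries the initial state, and has $m_1=m_2=0$. A final
cell carries the halting state.
\item[(D6)] Let $x$ be non-final, and apply the rule of $\mu$ to its state and its bits
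$n_1,n_2$. Both children carry the new state. The left child is first if and only if
$x$ is, and the right child is not first. We have $m_i(\lf x)=m_i(x)$, except that
$m_i(\lf x)=0$ when the $i$-th increment is $-1$ and $b_i(x)=0$. We have $m_i(\rg x)=1$
exactly when the $i$-th increment is $1$ and $x$ is first.
\end{enumerate}

The $j$-th generation of descendants of a root is a row of $2^j$ cells with exactly one
first cell. In this row $b_i$ records whether some earlier cell has $m_i=1$, and $n_i$
records whether any cell has. By induction on $j$, the row carries the state of $\mu$ at
time $j$, and the number of its cells with $m_i=1$ is the value of the $i$-th counter at
that time.

If $\mu$ halts by time $T$, we obtain in this way a diagram with one root and with rows
$j=0,\dots,T$. We call it the \emph{disc of depth} $T$. Its cells are the pairs $(j,i)$ with
$i\in\zz/2^j$, and the children of $(j,i)$ are $(j+1,2i)$ and $(j+1,2i+1)$.

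\begin{lemm}\label{l:finite}
If there is a diagram with $N$ cells, $0<N<\infty$, then $\mu$ halts after at most
$\log_2N$ steps.
\end{lemm}
\begin{proof}
By (D1) and (D2), the children of a non-final row of length $\ell$ form one row of length
$2\ell$. By (D3) a shortest row therefore consists of a root. Its descendants form rows of
lengths $1,2,4,\dots$, so they end in a final row, of length $2^T\leq N$. This row carries
the halting state.
\end{proof}

\subsection{Covering a closed surface by large discs}

Let $S$ act freely and cocompactly by isometries on the hyperbolic plane $\hh^2$. Fix a
bounded set $\Phi$ whose translates partition $\hh^2$, and put
$C=1+\operatorname{diam}\Phi$.

\begin{lemm}\label{l:centres}
There is a constant $J_0$ with the following property. For arbitrarily large $R$ there are
a subgroup $S'\subset S$ of finite index and an $S'$-invariant set $O\subset\hh^2$ such that
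every closed ball of radius $R$ meets $O$, and every closed ball of radius $R+C$ contains at
most $J_0$ points of $O$.
\end{lemm}
\begin{proof}
Tessellate $\hh^2$ by regular $p$-gons with angles $2\pi/3$. Their inradius $r$ tends to
infinity with $p$. Their half-side $\ell$ satisfies
$\cosh\ell=\cos(\pi/p)/\sin(\pi/3)$, so $\ell<1$. Hence the centres of the polygons are
$2r$-separated and $(r+1)$-dense. The set of centres is invariant under a torsion-free
cocompact Fuchsian group $S_p$.

By \cite{KM15}, for each $\kappa>1$ any two closed Riemann surfaces of genus $\geq2$ have
finite coverings related by a $\kappa$-quasiconformal homeomorphism. So there is a
$\kappa$-quasiconformal homeomorphism $h$ of $\hh^2$ conjugating a subgroup of finite index of
$S_p$ to a subgroup $S'$ of finite index of $S$. Normalized $\kappa$-quasiconformal maps
converge to isometries, uniformly on compact sets, as $\kappa\to1$. So for $\kappa$ close to 1
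both $h$ and $h^{-1}$ change any distance not exceeding $2r$ by at most 1.

Let $O$ be the image under $h$ of the set of centres, and put $R=r+2$. Then $O$ is $R$-dense
and $(2R-5)$-separated. Suppose that two points of $O$ lie in a ball of radius $R+C$ and
subtend the angle $\alpha$ at its centre. The law of cosines gives
$$
\cosh(2R-5)\leq\cosh(R+C)+(1-\cos\alpha)\sinh^2(R+C).
$$
For large $R$ this implies $1-\cos\alpha\geq e^{-5-2C}$. So the number of points of $O$ in the
ball is bounded in terms of $C$.
\end{proof}

Let $T=\lceil R/\log2\rceil$. Draw a disc of depth $T$ around a point of $O$ by placing the
cell $(j,i)$ at the point with polar coordinates $(j\log2,\,2\pi i/2^j)$. The circle of radius
$j\log2$ has length at most $\pi2^j$. So every pointer has length less than 4, and every point
within distance $R$ of the centre is within distance 4 of a cell.

Distinct cells of one disc are at least $\log2$ apart. This is clear for cells in different
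rows. Two cells of a row $j\geq1$ are at a distance $\delta$ with
$$
\sinh(\delta/2)\geq\sinh(j\log2)\,\sin(\pi/2^j)\geq3/4=\sinh(\log 2) .
$$

Now draw such a disc around every point of $O$. We can do this $S'$-equivariantly, since the
action is free. Each disc has radius at most $R+1$, so a translate of $\Phi$ meets at most $J_0$
discs. It therefore contains at most $J$ cells, where $J$ depends only on $S$ and not on $R$.

\subsection{Proof of Proposition~\ref{p:machine}}

Let $D$ be the finite set of the elements $s\in S$ with
$\operatorname{dist}(\Phi,s\Phi)\leq4$. A letter of $\tau(\mu)$ is a list of at most $J$ labelled
cells, in which each pointer is recorded as a pair $(s,\nu)\in D\times\{1,\dots,J\}$. When the
letter is placed at $x\in S$, such a pointer refers to the $\nu$-th cell of the letter at $xs$.
We require for each $x$ that:
\begin{itemize}
\item the pointers of the cells at $x$ refer to existing cells;
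\item the cells at $x$ satisfy (D1)--(D6);
\item at least one of the lists at the points $xs$, $s\in D$, is non-empty.
\end{itemize}
Each rule follows at most two pointers in succession. So these conditions define a tiling
system with $E=D\cdot D$, and this system is computable from $\mu$.

Assume that $\mu$ halts. Choose $R$ in Lemma~\ref{l:centres} so large that $T$ exceeds the
halting time, and draw the discs as above. Place at $x\in S$ the list of the cells lying in
$x\Phi$, ordered $S'$-equivariantly. The first two conditions hold because the pointers have
length less than 4. The third holds because every point of $\hh^2$ is within distance 4 of a
cell. This is a periodic solution, which proves (1).

Conversely, the cells of any solution form a non-empty diagram. Suppose that the solution is
invariant under a subgroup of index $N$. The rules (D1)--(D6) involve only labels and equalities
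of cells, so they pass to the quotient by this subgroup. The quotient is a non-empty diagram with
at most $JN$ cells, and Lemma~\ref{l:finite} proves (2). \qed

\end{document}
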